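\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\col}{\mathsf{C}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{The universal scaling limit of lattice gauge models\\ on compact surfaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
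\maketitle

\begin{abstract}
Dang and Nohra proved that, on a closed surface of any genus, lattice gauge fields with the Wilson, Manton or Villain action converge in the Morse gauge to the Yang--Mills random connection. We give a short proof of their theorem, based on the independence of the columns of the lattice. It needs no microlocal analysis, no weighted spaces and no rough paths. Besides the anisotropic convergence away from the unstable curves, it gives convergence in $\Cc^{-1-\varepsilon}$ on the whole surface, where the original statement has $\Cc^{-5/2-\varepsilon}_{\mathrm{loc}}$ on the punctured surface.

\medskip\noindent
Keywords: lattice gauge theory, Lindeberg method, local limit theorem, Morse gauge, tightness, universality, Yang--Mills measure.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed connected oriented surface of genus $g$ with a smooth area form $\sigma$. Let $G$ be a compact connected Lie group whose Lie algebra $\g$ carries an invariant scalar product. Euclidean Yang--Mills theory asks for a random $\g$-valued $1$-form with the formal law
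\[
\frac1Z\exp\Big(-\frac12\int_\Sigma|\dd A+A\wedge A|^2\,\dd\sigma\Big)\,\mathcal DA .
\]
On a graph drawn on $\Sigma$, this expression is replaced by the Driver--Sengupta measure
\begin{equation}\label{DS}
\frac1Z\prod_{\text{faces }F}\rho_{\sigma(F)}\big(\Hol(\partial F)\big)\prod_{\text{edges }e}\dd x_e .
\end{equation}
Here $\dd x_e$ is the Haar probability measure, and the \emph{action} $(\rho_t)_{t>0}$ is a family of probability densities on $G$. The action plays the role of the step distribution of a random walk. As in Donsker's theorem, one expects it to be forgotten when the graph becomes fine.

The continuum theory was first constructed through its holonomies, by Gross--King--Sengupta~\cite{GKS} and Driver~\cite{Dr} on the plane, and by Sengupta~\cite{Se} and L\'evy~\cite{Le} on compact surfaces. Driver also proved convergence of lattice holonomies. On the flat torus, Chevyrev~\cite{Ch} realized the measure as a random distribution, and Chevyrev--Shen~\cite{CS} proved its universality through the Langevin dynamic.

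For general surfaces, Chhaibi, Dang, Guedes Bonthonneau, Rivi\`ere and T\^o~\cite{CDGRT} introduced the Morse gauge and built the random connection in the continuum. Dang and Nohra~\cite{DN} proved that it is the universal limit of lattice connections. The later paper~\cite{DN2} studies the regularity of this connection and its small area limit. Lemoine and Nohra~\cite{LN} prove universality for more general actions and graphs, at the level of holonomies. To our knowledge, \cite{DN} contains the only previous proof that the $1$-forms themselves converge on an arbitrary surface.

\subsection{Contribution of the paper}

We give a new proof of \cite[Theorem~1.1]{DN}, with the same lattices, the same random $1$-forms $A_N$ and the same limit. These are built from a Morse function $f$ and are recalled in Sections~\ref{s:flow}--\ref{s:lattice}. The holonomies of $A_N$ follow the law~\eqref{DS} on the $N$-th lattice. We write $x_{\max}$ for the maximum of $f$, and $\Gamma$ for the union of $x_{\max}$ and the unstable curves of the saddle points. For $g\geq1$, this is a bouquet of $2g$ closed curves.

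\begin{thm}[Universal scaling limit]\label{main}
Let $(\rho_t)$ be the Wilson, Manton or Villain action, or any action satisfying \textup{(A1)--(A3)} of Section~\ref{ss:actions}. There is a random $\g$-valued current $A$ of degree $1$ on $\Sigma$ with the following properties.
\begin{enumerate}
\item On $\Sigma\setminus\{x_{\max}\}$, the law of $A$ is the Yang--Mills measure in the Morse gauge.
\item For every $\varepsilon>0$, $A_N$ converges in law to $A$ in the H\"older space $\Cc^{-1-\varepsilon}(\Sigma)$.
\item For every $\alpha\in(0,\frac12)$, the convergence holds jointly in the local anisotropic H\"older spaces $\Cc^{\alpha,\alpha-1}$ outside $\Gamma$.
\end{enumerate}
\end{thm}

Restriction maps $\Cc^{-1-\varepsilon}(\Sigma)$ continuously into $\Cc_{\mathrm{loc}}^{-5/2-\varepsilon}(\Sigma\setminus\{x_{\max}\})$, so this contains \cite[Theorem~1.1]{DN}.

The lattice is made of thin columns which follow the gradient flow. With a free boundary at $x_{\max}$, the columns carry independent random walks on $G$. The closed surface is obtained by conditioning the boundary holonomy to equal $1$. This much is taken from~\cite{DN}. Our argument differs in four places.

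\paragraph{No analysis at the saddle points.}
In \cite[Sections~4, 5 and~10]{DN}, an angular coordinate is built by microlocal methods. Tightness is then proved on a cylinder, in weighted spaces, and carried to $\Sigma$ by a singular pull-back. We estimate $A_N(\varphi)$ directly for a test form $\varphi$ on $\Sigma$. It is a sum over columns, and each term is controlled by the area of the column and by the integral of $|\varphi|$ along flow lines. So the only geometric estimate we need is a bound on the length of flow lines.

\paragraph{No rough paths.}
Conditioning requires the joint limit of $A_N$ and of a holonomy $H_N$, which \cite[Section~11]{DN} obtains from a rough path Donsker theorem. For a representation $\pi$, the matrix $\E[e^{iA_N(\varphi)}\pi(H_N)]$ factorizes over the columns once the flat part is fixed, and so does its continuum counterpart. Comparing the factors identifies the limits of the field and of the holonomy in one step.

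\paragraph{A local limit theorem from one inequality.}
The proof in \cite[Section~7]{DN} treats three frequency regimes. It assumes Fourier decay, and that a positive fraction of the faces have comparable areas. We need only uniform convergence. It follows from a single bound on Fourier coefficients, without either assumption.

\paragraph{Conditioning sideways.}
Under the conditioned law, the variables in either half of the columns have a bounded density with respect to their free law. Moment bounds therefore pass to the closed surface, all the way up to $x_{\max}$.

\medskip
Two comments on sources and scope are in order.
\begin{itemize}
\item The reweighting formula for the closed surface comes from \cite{CDGRT,DN}. Martingale inequalities are applied to these walks in \cite{Ch,DN}. Character expansions of convolutions of lattice actions appear in \cite{BS,Dr,DN,LN}. Section~\ref{s:limit} is Lindeberg's replacement method in Fourier form, which is classical on Lie groups; see for instance~\cite{HP,Pap}. Lemma~\ref{length} is an argument of \L ojasiewicz type. Lemma~\ref{gap} is an analogue of the known bound on the characteristic function of a bounded density with finite variance. Cutting into two halves is a standard device for random walk bridges.
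\item No result of \cite{DN} or \cite{CDGRT} is used in the proof. We do not revisit the separate theorem of~\cite{DN} on the $C^\infty$ convergence of Segal amplitudes.
\end{itemize}

\subsection{Structure of the paper}
Sections~\ref{s:flow}, \ref{s:cont} and~\ref{s:lattice} describe the geometry, the continuum measure and the lattice model. Sections~\ref{s:llt} and~\ref{s:walk} contain two facts about random walks on $G$. Section~\ref{s:limit} identifies the limit, Section~\ref{s:tight} proves tightness, and Section~\ref{s:proof} concludes. Appendix~\ref{a:classical} states the textbook tools that we use. Appendix~\ref{a:DS} checks that $A_N$ represents~\eqref{DS}.

Throughout, $C$ and $c$ are positive constants which never depend on $N$. We put $d=\dim G$, fix an orthonormal basis $(e_\mu)$ of $\g$, and regard $G$ as a group of unitary matrices.

\section{Coordinates along the gradient flow}\label{s:flow}

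As in~\cite{DN}, let $f$ be a Morse function with distinct critical values, one minimum $x_{\min}$, one maximum $x_{\max}$ and $2g$ saddle points. Fix a metric which is Euclidean in Morse charts, and for which no gradient line joins two saddle points. We normalize $f(\Sigma)=[0,1]$. The unstable curve $W^u(a)$ of a saddle point $a$ consists of $a$ and two flow lines going to $x_{\max}$. We give it an orientation.

Near $x_{\min}$ the flow lines are rays. Label them by $\theta\in\Sone$, the polar angle or any smooth increasing reparametrization of it. Let $\gamma_\theta(r)$ be the point of height $f=r$ on the flow line with label $\theta$. For $4g$ \emph{exceptional} angles, $\gamma_\theta$ ends at a saddle point $a$, and we call $[f(a),1]\times\{\theta\}$ a \emph{slit}. For the other angles it ends at $x_{\max}$.

Every point outside $\Gamma$ flows backwards to $x_{\min}$, and $f$ has positive derivative along flow lines. Hence $(r,\theta)\mapsto\gamma_\theta(r)$ is an orientation preserving diffeomorphism
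\[
\big((0,1)\times\Sone\big)\setminus\{\text{slits}\}\longrightarrow\Sigma\setminus(\Gamma\cup\{x_{\min}\}).
\]
These are the pseudo-coordinates of~\cite{DN}. Up to null sets they identify $\Sigma$ with $[0,1]\times\Sone$, and $\sigma=s\,\dd r\,\dd\theta$ with $s$ integrable. The function $s$ is continuous off the slits and the circle $\{r=1\}$. This includes $r=0$, because $r$ is a multiple of $|x|^2$ in the Morse chart.

A \emph{box} is a rectangle $Q=[0,\bar r]\times[\theta_0,\theta_1]$ with $\bar r<1$ which meets no slit. Every compact subset of $\Sigma\setminus\Gamma$ is covered by finitely many boxes, and $s$ is bounded near each box.

\begin{lemma}[Length of flow lines]\label{length}
For every flow line $\gamma$ and every ball $B=B(x,\lambda)$, the length of $\gamma\cap B$ is at most $C\lambda$.
\end{lemma}

\begin{proof}
Let $\delta$ be the distance to the critical set. By nondegeneracy, $c\delta\leq|\nabla f|\leq C\delta$. The line $\gamma$ visits each height $r$ at most once, and its length element is $\dd r/|\nabla f|$.

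If $\delta(x)\geq2\lambda$, then $|\nabla f|$ is comparable to $\delta(x)$ on $B$. So $f(B)$ is an interval of length at most $C\lambda\delta(x)$, and the claim follows.

Otherwise $|\nabla f|\leq C\lambda$ on $B$, and $f(B)$ has length at most $C\lambda^2$. If $a$ is the critical point nearest to $y$, then $|f(y)-f(a)|\leq C\delta(y)^2\leq C|\nabla f(y)|^2$. The length is therefore at most
\[
C\sum_{a\text{ critical}}\int_{f(B)}|r-f(a)|^{-1/2}\,\dd r\leq C\lambda.\qedhere
\]
\end{proof}

A \emph{test form} is a smooth $\g$-valued $1$-form $\varphi$ on $\Sigma$. We set
\[
[\varphi]=\sup_{\text{flow lines }\gamma}\int_\gamma|\varphi|\,\dd\ell,
\qquad
\Phi_\varphi(r,\theta)=\int_r^1\varphi\big(\partial_u\gamma_\theta(u)\big)\,\dd u\quad(\theta\text{ not exceptional}).
\]
By Lemma~\ref{length}, $|\Phi_\varphi|\leq[\varphi]<\infty$.

\section{The continuum Yang--Mills connection}\label{s:cont}

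Let $\log:G\to\g$ be a Borel choice of logarithm of minimal norm, so that $|\log x|=\operatorname{dist}(1,x)$. The choice is unique off the cut locus, which is Haar null. Thus $\log(x^{-1})=-\log x$ almost everywhere. A $1$-form $B$ acts on test forms by $B(\varphi)=\int_\Sigma\langle\varphi\wedge B\rangle$, and its parallel transport along a curve $\gamma$ solves $\dot h=hB(\dot\gamma)$.

\subsection{The free connection}

Let $\xi$ be a $\g$-valued white noise: a centered Gaussian process, linear in $\Phi\in L^2(\sigma;\g)$, with $\E[\xi(\Phi)^2]=\int|\Phi|^2\dd\sigma$. For a set $E$ we write $\xi(E)=\sum_\mu\xi(\one_Ee_\mu)e_\mu$. To the saddle points attach independent Haar variables $U_a$, independent of $\xi$. The free connection is
\begin{equation}\label{free}
A^{\mathrm{free}}(\varphi)=\xi(\Phi_\varphi)+A^{\mathrm{flat}}(\varphi),
\qquad
A^{\mathrm{flat}}(\varphi)=\sum_a\Big\langle\log U_a,\int_{W^u(a)}\varphi\Big\rangle .
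\end{equation}

This is the connection of \cite[Section~5.1]{DN}, written by duality. Indeed, off $\Gamma$ the first term is the pairing of $\varphi$ with $\partial_\theta\xi([0,r]\times[0,\theta])\,\dd\theta$. In~\cite{DN} this current is extended across $\Gamma$ by removing cut-offs. If $0\leq\chi_n\leq1$ and $\chi_n\to1$ almost everywhere, then $\Phi_{\chi_n\varphi}\to\Phi_\varphi$ in $L^2(\sigma)$, so that extension is~\eqref{free}.

\subsection{The measure on the closed surface}

Call $r\in(0,1)$ \emph{high} if it exceeds all saddle values. The level $\{f=r\}$ is then a circle, oriented by $\dd\theta$, which the unstable curves cut into $4g$ arcs. If $g=0$, we cut it at two fixed angles instead. On an arc with angles $[\theta^-,\theta^+]$, parallel transport is the solution of the Stratonovich equation
\begin{equation}\label{sde}
\dd h_\theta=h_\theta\circ\dd B_\theta,\qquad h_{\theta^-}=1,\qquad B_\theta=\xi\big([0,r]\times[\theta^-,\theta]\big).
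\end{equation}
The driver $B$ is a Brownian motion in $\g$ run with a continuous deterministic clock. The holonomy $H^r$ is the ordered product of these transports around the circle. A factor $U_a$ is inserted when the circle crosses $W^u(a)$ from right to left, and a factor $U_a^{-1}$ at the opposite crossing.

Let $p_t$ be the kernel of $e^{t\Delta/2}$ on $G$. It is central and strictly positive. Put $T(r)=\sigma(\{f>r\})$.

\begin{definition}\label{YM}
A random current $A$ on $\Sigma\setminus\{x_{\max}\}$ follows the \emph{Yang--Mills measure in the Morse gauge} if, for every high $r$ and every test form $\varphi$ supported in $\{f<r\}$,
\begin{equation}\label{YMeq}
\E\big[e^{iA(\varphi)}\big]=\frac{\E\big[e^{iA^{\mathrm{free}}(\varphi)}\,p_{T(r)}(H^r)\big]}{\E\big[p_{T(r)}(H^r)\big]}.
\end{equation}
\end{definition}

This is the conditioned law of \cite[Section~11.2]{DN}. At most one law satisfies~\eqref{YMeq}, and its existence will be part of what we prove.

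\subsection{Functional spaces}

We write $\Cc^\beta(\Sigma)$ for the space of currents whose coefficients lie in the Besov space $B^\beta_{\infty,\infty}$; see (C3) in Appendix~\ref{a:classical}. For a box $Q=[0,\bar r]\times[\theta_0,\theta_1]$, put
\[
\Cc^{\alpha,\alpha}(Q)=C^\alpha\big([0,\bar r];C^\alpha([\theta_0,\theta_1];\g)\big).
\]
Following \cite[Section~5.3]{DN}, $\Cc^{\alpha,\alpha-1}(Q)$ is the space of currents $\partial_\theta W\,\dd\theta$ with $W\in\Cc^{\alpha,\alpha}(Q)$ and $W(\cdot,\theta_0)=0$. The current determines $W$, and its norm is that of $W$. Item~3 of Theorem~\ref{main} means convergence in law in $\Cc^{-1-\varepsilon}(\Sigma)\times\prod_i\Cc^{\alpha,\alpha-1}(Q_i)$ for every finite family of boxes $Q_i$.

\section{Gauge fields on the Morse lattice}\label{s:lattice}

\subsection{The class of actions}\label{ss:actions}

We assume that the probability densities $\rho_t$ satisfy the following conditions.
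\begin{itemize}
\item[(A1)] $\rho_t(xy)=\rho_t(yx)$ and $\rho_t(x^{-1})=\rho_t(x)$.
\item[(A2)] For $t\leq1$, we have $\rho_t\leq Ct^{-d/2}$ and $\int|\log x|^p\rho_t(x)\,\dd x\leq C_pt^{p/2}$ for every $p\geq1$.
\item[(A3)] For $v\in\g$, we have $\int\langle v,\log x\rangle^2\rho_t(x)\,\dd x=t|v|^2+o(t)$ as $t\to0$.
\end{itemize}
They follow from property $(H)$ of \cite[Section~8.1]{DN}, so the general actions of that paper are covered.

The Manton and Wilson densities are proportional to $e^{-S/t}$, with $S(x)=\frac12|\log x|^2$ and $S(x)=\operatorname{Re}\Tr(I-x)$ respectively. In the second case the scalar product is $\operatorname{Re}\Tr(v^*w)$. Both satisfy $S(x)\geq c|\log x|^2$ and $S(\exp v)\sim\frac12|v|^2$ as $v\to0$. Laplace's method then gives, for $t\leq1$,
\[
\rho_t(x)\leq Ct^{-d/2}e^{-c|\log x|^2/t},
\qquad
t^{d/2}\rho_t(\exp\sqrt t\,v)\xrightarrow[t\to0]{}c_0\,e^{-|v|^2/2}.
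\]
For the Villain action $\rho_t=p_t$, the same two statements are the Gaussian upper bound and the short time asymptotics of the heat kernel~\cite{LY,BGV}. In all three cases, (A2) and (A3) follow by substituting $x=\exp\sqrt t\,v$ and using dominated convergence.

We record two consequences of the assumptions. First, central functions commute under convolution. So a product of independent variables with densities $\rho_{t_i}$ has an inversion invariant density, and \emph{its logarithm is centered}. Second, let $\Lambda$ be a linear map from $\g$ to skew-Hermitian matrices of a fixed size. Taylor's formula gives
\begin{equation}\label{taylor}
\int_Ge^{\Lambda(\log x)}\rho_t(x)\,\dd x=I+\frac t2\sum_\mu\Lambda(e_\mu)^2+o(t),
\end{equation}
uniformly for $\Lambda$ in a bounded set.

\subsection{The lattice connection}

Divide $[0,1]$ at the critical values, and $\Sone$ at the exceptional angles (at the two fixed angles if $g=0$). Then cut each piece into $2^N$ equal parts. This gives heights $0=r_0<\dots<r_m=1$ and arcs $I_1,\dots,I_n$, with all spacings comparable to $2^{-N}$. We number the arcs in the order in which a high level circle runs through them.

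The faces of the lattice are $F_{jk}=[r_{k-1},r_k]\times I_j$. Its \emph{columns} are $\col_j=[0,1]\times I_j$, with areas $\tau_j=\sigma(\col_j)$. Since $s$ is integrable,
\begin{equation}\label{areas}
\sum_j\tau_j=\sigma(\Sigma),\qquad\max_j\tau_j\xrightarrow[N\to\infty]{}0.
\end{equation}
This is all we need to know about areas near the saddle points. We always take $N$ large, so that in particular $\tau_j\leq1$.

Under the \emph{free law} $\PP$, each face $F$ carries a variable $X_F$ with density $\rho_{\sigma(F)}$, the $U_a$ are Haar distributed, and all these variables are independent. The symbols $\E$ and $\|\cdot\|_p$ refer to this law. Write $X_{jk}$ for the variable of $F_{jk}$, and put $M_{jk}=X_{j1}\cdots X_{jk}$, with $M_{j0}=1$. Let $b_j:[0,1]\to\g$ be the piecewise affine function with $b_j(r_k)=\log M_{jk}$. The lattice connection of \cite[Section~9.2]{DN} is
\[
A_N=\sum_j\frac{b_j(r)}{|I_j|}\,\one_{I_j}(\theta)\,\dd\theta+A^{\mathrm{flat}}.
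\]
By Fubini's theorem, it acts on test forms by
\begin{equation}\label{pair}
A_N(\varphi)=\sum_j\int_0^1\langle b_j(u),\varphi_j(u)\rangle\,\dd u+A^{\mathrm{flat}}(\varphi),
\qquad\int_0^1|\varphi_j(u)|\,\dd u\leq[\varphi],
\end{equation}
where $\varphi_j(u)$ is the average of $\varphi(\partial_u\gamma_\theta(u))$ over $\theta\in I_j$.

\subsection{Conditioning on the boundary holonomy}

If a high level circle crosses an unstable curve at the end of $I_j$, let $V_j$ be the corresponding factor $U_a^{\pm1}$. Otherwise let $V_j=1$. The holonomy around $x_{\max}$ is the word
\[
H_N=M_{1m}V_1\,M_{2m}V_2\cdots M_{nm}V_n,
\]
in which every face variable occurs exactly once. The \emph{closed law} is
\[
\dd\PP^{\cl}_N=\frac1{Z_N}\,\delta(H_N)\prod_F\rho_{\sigma(F)}(X_F)\,\dd X_F\prod_a\dd U_a .
\]
Here $\delta(H_N)$ means that one face variable is eliminated by solving $H_N=1$. It does not matter which one: if all variables except $X$ and $X'$ are fixed, the constraint has the form $X'=xX^{-1}y$, and this map preserves Haar measure. We will see in Lemma~\ref{halves} that $Z_N>0$ for large $N$.

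\emph{Theorem~\ref{main} concerns $A_N$ under $\PP_N^{\cl}$.}

Let $D$ be a proper subset of the faces. Let $H_D$ be the word $H_N$ with $X_F$ replaced by $1$ for all $F\notin D$. Let $q_D$ be the convolution of the densities $\rho_{\sigma(F)}$ over $F\notin D$.

\begin{lemma}\label{density}
If $Y$ is a bounded function of $(U_a)$ and $(X_F)_{F\in D}$, then
\[
Z_N=\E[q_D(H_D)],\qquad Z_N\,\E_N^{\cl}[Y]=\E[Y\,q_D(H_D)].
\]
\end{lemma}

\begin{proof}
Fix $(U_a)$ and $(X_F)_{F\in D}$, and move these letters to the right end of $H_N$. This gives $H_N=X_1'\cdots X_l'\,H_D$, where the $X_i'$ are the remaining face variables, each conjugated by a fixed element. By (A1), the conjugations do not change their joint law. Integrating $\delta(H_N)$ over them gives $q_D(H_D^{-1})=q_D(H_D)$.
\end{proof}

\section{A uniform local limit theorem}\label{s:llt}

\begin{thm}\label{llt}
For each $N$, let $(t_i)$ be a finite family of positive numbers. Suppose that $\max_it_i\to0$ and $\sum_it_i\to T>0$ as $N\to\infty$. Then the convolution of the $\rho_{t_i}$ converges to $p_T$ uniformly on $G$.
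\end{thm}

Let $\pi$ be an irreducible unitary representation, with dimension $d_\pi$ and differential $\pi_*$. Its Casimir number $c_\pi$ is defined by $\sum_\mu\pi_*(e_\mu)^2=-c_\pi I$. By (A1) and Schur's lemma, $\int\pi(x)\rho_t(x)\,\dd x=\hat\rho_t(\pi)I$ with $\hat\rho_t(\pi)\in[-1,1]$.

\begin{lemma}\label{gap}
There is $c>0$ such that $|\hat\rho_t(\pi)|\leq\exp\big(-c\min(1,tc_\pi)\big)$ for all $\pi$ and all $t\leq1$.
\end{lemma}

\begin{proof}
We may assume $c_\pi>0$. Put $\psi(x)=d_\pi^{-1/2}\|\pi(x)-I\|_{\mathrm{HS}}$. By unitarity, $|\psi(xy)-\psi(x)|\leq\psi(y)$. Let $Y$ have density $\rho_t*\rho_t$, and define $\eta\geq0$ by
\[
\eta^2=\E[\psi(Y)^2]=2\big(1-\hat\rho_t(\pi)^2\big).
\]

\emph{Step 1: $\psi\leq C\eta$ on the ball of radius $\sqrt t$.}
By Chebyshev's inequality and (A2), there is a constant $K$ such that $Y$ lies with probability at least $\frac12$ in
\[
E=\{y:\ \psi(y)\leq2\eta,\ \operatorname{dist}(1,y)\leq K\sqrt t\}.
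\]
The density of $Y$ is at most $Ct^{-d/2}$, so $E$ has Haar measure at least $ct^{d/2}$. The ball of radius $(K+1)\sqrt t$ has measure at most $Ct^{d/2}$. Hence there is an integer $L\geq1$, independent of $t$ and $\pi$, such that among any $L+1$ translates of $E$ inside this ball, two intersect.

Let $|v|\leq\sqrt t$. By continuity, the path $(\exp uv)_{0\leq u\leq1}$ contains points $x_0,\dots,x_L$ with $\psi(x_i)=\frac iL\psi(\exp v)$. Then $x_iy=x_{i'}y'$ for some $i\neq i'$ and $y,y'\in E$. It follows that
\[
\psi(\exp v)\leq L\,|\psi(x_i)-\psi(x_{i'})|\leq L\big(\psi(y)+\psi(y')\big)\leq4L\eta .
\]

\emph{Step 2: choice of $v$.}
The eigenvalues $i\omega$ of each $\pi_*(e_\mu)$ satisfy $\omega^2\leq c_\pi$. For at least one $\mu$, the mean of $\omega^2$ over the eigenvalues is at least $c_\pi/d$. Take $v=\min(\sqrt t,c_\pi^{-1/2})\,e_\mu$. Since $|e^{iu}-1|\geq|u|/2$ for $|u|\leq1$, we get $\psi(\exp v)^2\geq\min(1,tc_\pi)/(4d)$. With Step~1, this gives $1-\hat\rho_t(\pi)^2\geq c\min(1,tc_\pi)$, and the lemma follows.
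\end{proof}

\begin{proof}[Proof of Theorem~\ref{llt}]
Order the family so that $t_1\geq t_2\geq\cdots$, and put $\hat q(\pi)=\prod_i\hat\rho_{t_i}(\pi)$. The convolution is continuous, with Fourier series $\sum_\pi d_\pi\hat q(\pi)\Tr\pi$. Also $p_T=\sum_\pi d_\pi e^{-Tc_\pi/2}\Tr\pi$. So it suffices to prove
\[
\sum_\pi d_\pi^2\,\big|\hat q(\pi)-e^{-Tc_\pi/2}\big|\longrightarrow0.
\]
Each term tends to $0$, by~\eqref{taylor} with $\Lambda=\pi_*$.

For $i\geq3$ we have $\min(1,t_ic_\pi)\geq t_i\min(1/t_2,c_\pi)$, and $\sum_{i\geq3}t_i\geq T/2$ for large $N$. Lemma~\ref{gap} therefore gives
\[
|\hat q(\pi)|\leq|\hat\rho_{t_1}(\pi)\hat\rho_{t_2}(\pi)|\,\exp\Big(-\frac{cT}2\min(1/t_2,c_\pi)\Big).
\]
On the range $c_\pi\leq1/t_2$ dominated convergence applies, since $\sum_\pi d_\pi^2e^{-cTc_\pi/2}=p_{cT}(1)<\infty$. On the remaining range, the Cauchy--Schwarz inequality, Plancherel's formula and (A2) give
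\[
\sum_{c_\pi>1/t_2}d_\pi^2|\hat q(\pi)|\leq\|\rho_{t_1}\|_{L^2}\|\rho_{t_2}\|_{L^2}\,e^{-cT/(2t_2)}\leq Ct_2^{-d/2}e^{-cT/(2t_2)}\longrightarrow0 .
\]
The corresponding tail of the series of $p_T$ also tends to $0$.
\end{proof}

\section{Linearizing a Lie group valued random walk}\label{s:walk}

\begin{lemma}\label{linear}
Let $X_1,\dots,X_k$ be independent, with densities $\rho_{t_i}$ and $\tau=\sum_it_i\leq1$. For $p\geq2$,
\[
\|\log(X_1\cdots X_k)\|_p\leq C_p\sqrt\tau,
\qquad
\Big\|\log(X_1\cdots X_k)-\sum_i\log X_i\Big\|_p\leq C_p\,\tau .
\]
\end{lemma}

\begin{proof}
By compactness, the following bounds hold on all of $G$:
\begin{equation}\label{logs}
c|\log x|\leq|x-I|\leq C|\log x|,\qquad|\log x-(x-I)|\leq C|x-I|^2 .
\end{equation}
Put $Y_i=X_i-I$. Then $\|Y_i\|_p\leq C\sqrt{t_i}$, and $|\E Y_i|\leq Ct_i$ because $\log X_i$ is centered. Let $P_i$ be a matrix depending only on $X_1,\dots,X_{i-1}$. Burkholder's inequality (C1), applied to the differences $P_i(Y_i-\E Y_i)$, gives
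\[
\Big\|\sum_iP_iY_i\Big\|_p\leq C(\sqrt\tau+\tau)\max_i\|P_i\|_p .
\]
With $M_l=X_1\cdots X_l$, we apply this to the two identities
\[
M_l-I=\sum_{i\leq l}M_{i-1}Y_i,\qquad M_k-I-\sum_{i\leq k}Y_i=\sum_{i\leq k}(M_{i-1}-I)Y_i .
\]
The first gives $\|M_l-I\|_p\leq C\sqrt\tau$ for all $l$ and $p$, which proves the first claim. The second then gives $\|M_k-I-\sum_iY_i\|_p\leq C\tau$. By~\eqref{logs}, passing to logarithms costs at most $C\|M_k-I\|_{2p}^2+C\sum_i\|Y_i\|_{2p}^2\leq C\tau$.
\end{proof}

Write $b_j=\ell_j+R_j$, where $\ell_j$ is piecewise affine with $\ell_j(r_k)=\sum_{i\leq k}\log X_{ji}$. All three functions are centered under $\PP$ and depend only on column $j$. By Lemma~\ref{linear} and convexity,
\begin{equation}\label{column}
\|b_j(u)\|_p\leq C\sqrt{\tau_j},
\qquad
\|R_j(u)\|_p\leq C\,\sigma([0,r_k]\times I_j)\leq C\tau_j\qquad\text{whenever }u\leq r_k .
\end{equation}

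\section{Joint scaling limit of the field and its holonomy}\label{s:limit}

Fix a high $r$. Let $k_N$ be the least index with $r_{k_N}\geq r$, and let $D_N$ be the set of faces below height $r_{k_N}$. Then $H_{D_N}=M_{1k_N}V_1\cdots M_{nk_N}V_n$.

\begin{proposition}\label{lindeberg}
For every test form $\varphi$ and every irreducible unitary representation $\pi$,
\[
\E\big[e^{iA_N(\varphi)}\pi(H_{D_N})\big]\xrightarrow[N\to\infty]{}\E\big[e^{iA^{\mathrm{free}}(\varphi)}\pi(H^r)\big].
\]
\end{proposition}

\begin{proof}
Write $\Phi=\Phi_\varphi$, and let $\Phi_F$ be its average over the face $F$ for the measure $\dd r\,\dd\theta$.

\emph{Step 1: linearization.}
The columns are independent. By \eqref{pair}, \eqref{column} and~\eqref{areas},
\[
\Big\|\sum_j\int_0^1\langle R_j,\varphi_j\rangle\,\dd u\Big\|_2^2\leq C[\varphi]^2\sum_j\tau_j^2\longrightarrow0 .
\]
So we may replace $b_j$ by $\ell_j$ in~\eqref{pair}. After an integration by parts, column $j$ then contributes
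\[
\int_0^1\langle\ell_j,\varphi_j\rangle\,\dd u=\sum_{F\subset\col_j}\langle\log X_F,\Phi_F\rangle .
\]

\emph{Step 2: one lattice column.}
For a face $F$, a point $x$ and $v\in\g$, define
\[
\Lambda_F(v)=\one_{F\in D_N}\,\pi_*(v)+i\langle v,\Phi_F\rangle I,
\qquad
\Lambda_x(v)=\one_{f(x)<r}\,\pi_*(v)+i\langle v,\Phi(x)\rangle I .
\]
Let $\kappa_N$ be equal to $\frac12\sum_\mu\Lambda_F(e_\mu)^2$ on each face $F$, and let $\kappa(x)=\frac12\sum_\mu\Lambda_x(e_\mu)^2$. These functions are uniformly bounded. By Lebesgue's differentiation theorem, $\kappa_N\to\kappa$ almost everywhere, hence in $L^1(\sigma)$.

Consider the unitary matrix
\[
z_j^N=\exp\Big(i\sum_{F\subset\col_j}\langle\log X_F,\Phi_F\rangle\Big)\,\pi(M_{jk_N})=\prod_{F\subset\col_j}e^{\Lambda_F(\log X_F)},
\]
where the product runs from the bottom of the column to its top. Its factors are independent. By \eqref{taylor} and~\eqref{areas}, uniformly in $j$,
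\begin{equation}\label{zN}
\E z_j^N=I+\int_{\col_j}\kappa_N\,\dd\sigma+o(\tau_j).
\end{equation}

\emph{Step 3: one continuum column.}
Write $I_j=[\theta^-,\theta^+]$ and $\col(\theta)=[0,1]\times[\theta^-,\theta]$. Let $h$ and $B$ be as in~\eqref{sde} for this arc, and put
\[
z(\theta)=e^{i\xi(\Phi\one_{\col(\theta)})}\,\pi(h_\theta),
\qquad
S_\theta=\pi_*(B_\theta)+i\xi(\Phi\one_{\col(\theta)})I,
\qquad
K_\theta=\int_{\col(\theta)}\kappa\,\dd\sigma .
\]
Then $S$ is a continuous matrix martingale with $\dd S\,\dd S=2\,\dd K$. The chain rule gives
\[
\dd z=z\circ\dd S=z\,\dd S+z\,\dd K.
\]
Since $z$ is unitary, the stochastic integral is centered, and $\E z(\theta)=I+\int_{\theta^-}^\theta(\E z)\,\dd K$. The total variation of $K$ is at most $C\tau_j$. Iterating once, we find for $z_j=z(\theta^+)$ that
\begin{equation}\label{z}
\E z_j=I+\int_{\col_j}\kappa\,\dd\sigma+O(\tau_j^2).
\end{equation}

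\emph{Step 4: replacement.}
Use the same variables $U_a$ in both models, and condition on them. Parallel transport is multiplicative along consecutive arcs, and in both models the columns are independent. Up to the common factor $e^{iA^{\mathrm{flat}}(\varphi)}$, the two conditional expectations are therefore
\[
\prod_{j=1}^n(\E z_j^N)\,\pi(V_j)\qquad\text{and}\qquad\prod_{j=1}^n(\E z_j)\,\pi(V_j).
\]
All factors have operator norm at most $1$. Replacing them one at a time and using \eqref{zN} and~\eqref{z}, we bound the difference by
\[
\sum_j\|\E z_j^N-\E z_j\|\leq\|\kappa_N-\kappa\|_{L^1(\sigma)}+o(1).
\]
This bound does not depend on $(U_a)$ and tends to $0$.
\end{proof}

\section{Tightness in functional spaces}\label{s:tight}

\subsection{Moment bounds on the closed surface}

\begin{lemma}\label{halves}
For large $N$ we have $Z_N\geq c$. Moreover, let each $Y_j$ be a bounded function of the face variables of column $j$, with values in $\mathbb R$ or $\g$, centered under $\PP$. Then for $p\geq2$,
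\[
\Big\|\sum_jY_j\Big\|_{L^p(\PP_N^{\cl})}\leq C_p\Big(\sum_j\|Y_j\|_p^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Cut $\Sone$ into two arcs at two angles of the initial subdivision. Let $D$ be the set of faces over one of these arcs. The remaining faces have a fixed total area $T>0$, so $q_D\to p_T$ uniformly by Theorem~\ref{llt}. Thus $c\leq q_D\leq C$ for large $N$.

By Lemma~\ref{density}, $Z_N\geq c$, and the closed law of $(X_F)_{F\in D}$ has density at most $C/c$ with respect to its free law. Under the free law the $Y_j$ are independent, so (C1) bounds the sum over the columns in $D$. Do the same for the other arc and add the two bounds.
\end{proof}

Apply this to $Y_j=\int_0^1\langle b_j,\varphi_j\rangle\,\dd u$. By \eqref{pair} and~\eqref{column}, $\|Y_j\|_p\leq C\sqrt{\tau_j}\,[\varphi]$. Also $|A^{\mathrm{flat}}(\varphi)|\leq C[\varphi]$. Since $\sum_j\tau_j=\sigma(\Sigma)$, we obtain the basic estimate
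\begin{equation}\label{basic}
\|A_N(\varphi)\|_{L^p(\PP_N^{\cl})}\leq C_p\,[\varphi]\qquad\text{for every test form }\varphi .
\end{equation}

\subsection{Global tightness}

\begin{proposition}\label{tight1}
Under the closed laws, $(A_N)$ is tight in $\Cc^{-1-\varepsilon}(\Sigma)$ for every $\varepsilon>0$.
\end{proposition}

\begin{proof}
We use the notation of (C3). Let $B$ be one of the localized coefficients of $A_N$. Then $\Delta_lB(x)=A_N(\varphi)$ for a test form $\varphi$ which is supported in the chart and satisfies $|\varphi(y)|\leq C4^l(1+2^l|x-y|)^{-3}$. Applying Lemma~\ref{length} to the balls of radius $2^{i-l}$ around $x$ gives
\[
[\varphi]\leq C\sum_{i\geq0}4^l\,2^{-3i}\,2^{i-l}\leq C2^l .
\]
By~\eqref{basic}, $\E_N^{\cl}\|\Delta_lB\|_{L^p}^p\leq C2^{lp}$. For $p>4/\varepsilon$, Bernstein's inequality then gives
\[
\E_N^{\cl}\Big[\sup_l2^{-l(1+\varepsilon/2)}\|\Delta_lB\|_{L^\infty}\Big]\leq C\sum_l2^{l(2/p-\varepsilon/2)}<\infty .
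\]
So $A_N$ is bounded in mean in $\Cc^{-1-\varepsilon/2}(\Sigma)$, which embeds compactly in $\Cc^{-1-\varepsilon}(\Sigma)$.
\end{proof}

\subsection{Anisotropic tightness}

\begin{proposition}\label{tight2}
Under the closed laws, $(A_N)$ is tight in $\Cc^{\alpha,\alpha-1}(Q)$ for every box $Q$ and every $\alpha\in(0,\frac12)$.
\end{proposition}

\begin{proof}
On $Q=[0,\bar r]\times[\theta_0,\theta_1]$ we have $A_N=\partial_\theta W_N\,\dd\theta$, where
\[
W_N(u,\theta)=\sum_j\frac{|I_j\cap[\theta_0,\theta]|}{|I_j|}\,b_j(u).
\]
This function vanishes when $u=0$ and when $\theta=\theta_0$.

For large $N$, the density $s$ is uniformly bounded on the faces which meet $Q$. Let $F_{jl}$ be such a face and let $k<l$. Applying (C1) to $\ell_j$ and \eqref{column} to $R_j$, we get
\[
\|b_j(r_l)-b_j(r_k)\|_p\leq C\sqrt{|I_j|(r_l-r_k)}+C|I_j|\leq C\sqrt{|I_j|(r_l-r_k)},
\]
because $|I_j|\leq C2^{-N}\leq C(r_l-r_k)$. Since $b_j$ is affine between consecutive heights, it follows that
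\begin{equation}\label{holder}
\|b_j(u')-b_j(u)\|_p\leq C\sqrt{|I_j|\,|u'-u|}\qquad(0\leq u,u'\leq\bar r).
\end{equation}

The rectangular increment of $W_N$ over $[u,u']\times[\theta,\theta']$ is $\sum_jw_j\,(b_j(u')-b_j(u))$, with $w_j=|I_j\cap[\theta,\theta']|/|I_j|\leq1$. As $\sum_jw_j^2|I_j|\leq|\theta'-\theta|$, Lemma~\ref{halves} and~\eqref{holder} give
\[
\big\|W_N(u',\theta')-W_N(u,\theta')-W_N(u',\theta)+W_N(u,\theta)\big\|_{L^p(\PP_N^{\cl})}\leq C\,|u'-u|^{1/2}|\theta'-\theta|^{1/2}.
\]

Choose $\beta$ and $p$ with $\alpha<\beta<\frac12-\frac1p$. Kolmogorov's criterion (C2), applied in $\theta$, shows that $\|W_N(u',\cdot)-W_N(u,\cdot)\|_{C^\beta}$ has $L^p$ norm at most $C|u'-u|^{1/2}$. Applied again in $u$, it shows that $\|W_N\|_{\Cc^{\beta,\beta}(Q)}$ is bounded in $L^p$. Finally, $\Cc^{\beta,\beta}(Q)$ embeds compactly in $\Cc^{\alpha,\alpha}(Q)$, by the Arzel\`a--Ascoli theorem and interpolation with the uniform norm.
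\end{proof}

\begin{remark}
The parameter along the flow lines need not be $f$. Consider a flow box outside $\Gamma$ in which the height is a smooth function $r(u,\theta)$. Column $j$ then contributes
\[
\frac1{|I_j|}\int_{I_j\cap[\theta,\theta']}\big(b_j(r(u',\vartheta))-b_j(r(u,\vartheta))\big)\,\dd\vartheta
\]
to the rectangular increment. By~\eqref{holder} and Minkowski's inequality, this obeys the same bound as before. Increments along the bottom side are bounded in the same way, using~\eqref{holder} and $b_j(0)=0$.
\end{remark}

\section{Proof of the main theorem}\label{s:proof}

\emph{Step 1: test forms supported away from $x_{\max}$.}
Let $r$ be high and let $\varphi$ be supported in $\{f<r\}$. Then $A_N(\varphi)$ depends only on $(U_a)$ and on the faces in $D_N$. By Lemma~\ref{density},
\[
\E_N^{\cl}\big[e^{iA_N(\varphi)}\big]=\frac{\E\big[e^{iA_N(\varphi)}\,q_{D_N}(H_{D_N})\big]}{\E\big[q_{D_N}(H_{D_N})\big]} .
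\]
By Theorem~\ref{llt}, $q_{D_N}\to p_{T(r)}$ uniformly. The function $p_{T(r)}$ is itself a uniform limit of finite linear combinations of characters. Apply Proposition~\ref{lindeberg} to the numerator, and with $\varphi=0$ to the denominator. The quotient then converges to the right-hand side of~\eqref{YMeq}.

\emph{Step 2: all test forms.}
Let $0\leq\chi_\lambda\leq1$ be smooth, supported in $B(x_{\max},\lambda)$, and equal to $1$ near $x_{\max}$. For any test form $\varphi$, Lemma~\ref{length} gives $[\chi_\lambda\varphi]\leq C\lambda\|\varphi\|_\infty$. By~\eqref{basic},
\[
\Big|\E_N^{\cl}\big[e^{iA_N(\varphi)}\big]-\E_N^{\cl}\big[e^{iA_N((1-\chi_\lambda)\varphi)}\big]\Big|\leq C\lambda\|\varphi\|_\infty
\]
uniformly in large $N$. The second expectation converges by Step~1, and $\lambda$ is arbitrary. Hence $\E_N^{\cl}[e^{iA_N(\varphi)}]$ converges for every $\varphi$.

\emph{Step 3: conclusion.}
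Fix $\varepsilon$, $\alpha$ and finitely many boxes $Q_i$. Let $\mathcal B$ be the space of currents in $\Cc^{-1-\varepsilon}(\Sigma)$ whose restriction to the interior of each $Q_i$ belongs to $\Cc^{\alpha,\alpha-1}(Q_i)$. It is a closed subspace of the product of these Banach spaces. By Propositions~\ref{tight1} and~\ref{tight2}, $(A_N)$ is tight in $\mathcal B$.

The pairings with test forms are continuous on $\mathcal B$ and separate its points. By Step~2 and (C4), $A_N$ converges in law in $\mathcal B$. The law of the limit $A$ is determined by its characteristic functional, so it does not depend on $\varepsilon$, $\alpha$ or the boxes. By Step~1 it satisfies~\eqref{YMeq}. This proves Theorem~\ref{main}.\qed

\appendix

\section{Classical tools}\label{a:classical}

\paragraph{(C1) Burkholder's inequality.}
Let $(D_i)$ be martingale differences in a fixed Euclidean space, and let $p\geq2$. Then
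\[
\Big\|\sum_iD_i\Big\|_p\leq C_p\Big(\sum_i\|D_i\|_p^2\Big)^{1/2}.
\]
This is the square function inequality~\cite{Bu}, followed by Minkowski's inequality.

\paragraph{(C2) Kolmogorov's criterion.}
Let $(Y_u)$ be a continuous process on a compact interval, with values in a Banach space. Suppose that $\|Y_u-Y_{u'}\|_p\leq K|u-u'|^{1/2}$ and $0<\beta<\frac12-\frac1p$. Then the $\beta$-H\"older seminorm of $Y$ has $L^p$ norm at most $CK$, where $C$ depends only on $p$, $\beta$ and the interval \cite[Theorem~I.2.1 and its proof]{RY}.

\paragraph{(C3) H\"older--Besov spaces.}
Fix finitely many charts with values in the flat torus $\mathbb T^2$, and a subordinate partition of unity. A current on $\Sigma$ is then described by finitely many scalar distributions $B$ on $\mathbb T^2$, its localized coefficients. The Littlewood--Paley blocks $\Delta_lB$, $l\geq0$, are convolutions of $B$ with smooth kernels bounded by $C4^l(1+2^l|y|)^{-3}$. They satisfy Bernstein's inequality
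\[
\|\Delta_lB\|_{L^\infty}\leq C2^{2l/p}\|\Delta_lB\|_{L^p}.
\]
The norm of $\Cc^\beta(\Sigma)$ is $\max_B\sup_l2^{l\beta}\|\Delta_lB\|_{L^\infty}$, and the embedding $\Cc^\beta(\Sigma)\subset\Cc^{\beta'}(\Sigma)$ is compact for $\beta'<\beta$. These are the periodic versions of standard facts from \cite[Chapter~2]{BCD}.

\paragraph{(C4) Identification of a limit.}
Consider a tight sequence of laws on a Banach space, and a vector space of continuous linear functionals which separates points. If the characteristic functions converge on this vector space, then the laws converge weakly. This follows from the theorems of Prokhorov and Stone--Weierstrass.

\section{The Driver--Sengupta formula}\label{a:DS}

For completeness, we check that under $\PP_N^{\cl}$ the holonomies of $A_N$ along lattice loops based at $x_{\min}$ have the law given by~\eqref{DS}. This is the gauge fixing of \cite[Section~9.1]{DN}. It plays no role in the proof of convergence.

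Blow up $x_{\max}$ into a boundary circle with $n$ edges. Call an edge horizontal if it lies in a level set, and vertical if it lies in a flow line. The unstable curves are unions of edges, so holonomies require a convention. We regard the current carried by $W^u(a)$ as displaced infinitesimally to the right of $W^u(a)$. It then crosses exactly one vertical edge $e_a$, the one which reaches $a$ from the right.

The vertical edges other than the $e_a$ form a spanning tree, since each vertex except $x_{\min}$ is the upper end of exactly one of them. The holonomy of $A_N$ is $1$ on this tree and $U_a$ on $e_a$. On the top edge of $F_{jk}$ it is $M_{jk}$, multiplied on each side by $1$ or by some $U_a^{\pm1}$. Consequently, the map from $((X_F),(U_a))$ to the holonomies of the edges outside the tree is a bijection which preserves Haar measure.

When a displaced curve enters a face, it cuts off a corner or a vertical side, and its two crossings cancel. So the holonomy around $F_{jk}$ is conjugate to $(M_{j,k-1}^{-1}M_{jk})^{\pm1}=X_{jk}^{\pm1}$. The holonomy of the boundary is conjugate to $H_N$. Thus $\PP_N^{\cl}$ is, up to normalization, the gauge invariant measure
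\[
\delta\big(\Hol(\text{boundary})\big)\prod_F\rho_{\sigma(F)}\big(\Hol(\partial F)\big)\prod_e\dd x_e
\]
with the edges of the spanning tree set to $1$.

By invariance of Haar measure, setting the edges of a tree to $1$ does not change the law of the holonomies of loops based at $x_{\min}$. We may therefore use instead the tree formed by all boundary edges but one. The factor $\delta$ then forces the last boundary edge to equal $1$ as well. Contracting the boundary to $x_{\max}$ leaves exactly the measure~\eqref{DS}.

\end{document}
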